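\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{limit}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{\langle\rangle}

\begin{document}

\title[The complexity of the differentiability rank]
{A short proof of Westrick's theorem on the differentiability rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Westrick showed that for every recursive ordinal $\alpha>0$, the indices
of computable differentiable functions of Kechris--Woodin rank at most
$\alpha$ form a $\Pi_{2\alpha+1}$-complete set. We give a short,
self-contained proof. The main step, at limit ordinals, is carried out by
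a diagonal intersection of Hechler trees.
\end{abstract}

\maketitle

\section{Introduction}

The differentiable functions form a coanalytic subset of $C[0,1]$ which
is not Borel \cite{maz}. Kechris and Woodin \cite{kw} divided this set
into Borel layers by giving each differentiable $f$ a countable ordinal
rank $|f|_{KW}$. Westrick \cite{W} found the exact complexity of the
computable part of each layer. Write $f_e$ for the $C[0,1]$ function with
index $e$, when there is one, and put
$$D_\alpha=\{e : f_e \text{ is differentiable and } |f_e|_{KW}<\alpha\}.$$
The purpose of this paper is to give a simpler proof of her main theorem.

\begin{thmA}
If $0<\alpha<\omega_1^{CK}$, then $D_{\alpha+1}$ is
$\Pi_{2\alpha+1}$-complete.
\end{thmA}

Infinite levels are numbered as in Ash and Knight \cite{ak}; see Section
\ref{hyp}. The same argument gives her companion result for limits.

\begin{thmB}
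If $\lambda<\omega_1^{CK}$ is a limit, then $D_\lambda$ is
$\Sigma_\lambda$-complete.
\end{thmB}

The difficulty lies in the lower bound at a limit $\lambda$. A
conjunction of statements, of complexity unbounded below $\lambda$, must
be turned into a tree. The tree should have rank above $\lambda$ if all
the statements are true, while a single false one has to hold the rank
below $\lambda$ regardless of the others. In \cite[Section 4.3]{W} this
is achieved by a recursion which is exact at every level. Each node
carries a list of statements of different complexities, its children
guess Skolem functions for the whole list, and a case analysis controls
both the supremum and the limit superior of the ranks of the children.

Our observation is that exactness is unnecessary below a limit. Since
$2\lambda=\lambda$, we can afford one unit of rank for each quantifier,
instead of one for each pair. With this allowance, every true statement
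can be sent to a tree containing a Hechler tree. That property survives
diagonal intersections, so a conjunction is handled by intersecting, with
no lists and no guessing (Lemma \ref{key}). What remains is a finite
number of steps from $\lambda$ to $\lambda+k$, each of which is one use
of the quantifier ``there are infinitely many''. We also shorten the
analytic parts of the proof, which no longer need locality or rescaling
lemmas for the Kechris--Woodin derivative.

The case $\alpha=1$ of Theorem \ref{main} is due to Cenzer and Remmel
\cite{cr}. The analogous problem for the Cantor--Bendixson rank was
solved by Cenzer and Mauldin \cite{cm1,cm2} and by Lempp \cite{lempp},
and Westrick \cite{W2} rederived their results from her theorem on trees.
We use none of these results, but we do borrow ideas. The functions of
Section \ref{functions} are a variant of those in \cite{W}, which go back
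to \cite{maz,kw}. The use of a strict inequality in the upper bound and
the coding of the last quantifier by ever flatter bumps are also from
\cite{W}, and a successor step like ours is already in \cite{cm1}. For
the ordinary rank of trees, connectives are translated into tree
operations by Greenberg, Montalb\'an and Slaman \cite{gms} and by
K\"oksal, Lichman and Solecki \cite{kls}. Hechler trees and their
intersections are familiar from forcing (see \cite{miller}), and behind
Lemma \ref{key} is the classical fact that hyperarithmetic truth can be
read off any sufficiently fast-growing sequence \cite{jockusch,solovay}.
Our contribution is the rank estimate in that lemma and its use in place
of the exact recursion.

Section \ref{prelim} fixes definitions, Section \ref{upper} proves the
upper bound, and Section \ref{lower} proves the lower bound and both
theorems. Only textbook computability theory and calculus are assumed.

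\section{Preliminaries}\label{prelim}

\subsection{Trees and indices of functions}

A \emph{tree} is a possibly empty subset of $\Nat^{<\Nat}$ which is
closed under initial segments. We write $\rt$ for the empty sequence,
denote concatenation by juxtaposition, and put
$T_\sigma=\{\rho:\sigma\rho\in T\}$. Given trees $T(n)$, let
$$\bigoplus_n T(n)=\{\rt\}\cup\{n\rho : n\in\Nat,\ \rho\in T(n)\}.$$
The \emph{weight} of $\sigma$ is $w(\sigma)=\sum_{k<|\sigma|}(\sigma(k)+1)$.
Only finitely many sequences have any given weight.

Functions in $C[0,1]$ are coded as in \cite{simpson,W}. We need three
standard properties of the coding. Being an index of a function is
$\Pi_2$. The values of $f_e$ at rationals are computable reals, uniformly
in $e$. Finally, an index for $f$ can be found from a computable sequence
of rational piecewise polynomial continuous functions whose $k$th term is
uniformly within $2^{-k}$ of $f$.

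\subsection{The hyperarithmetic hierarchy}\label{hyp}

Let $\phi_e$ be the $e$th Turing functional, and let $|b|$ be the ordinal
with notation $b$ in Kleene's $\kO$. As usual, $H_1=\emptyset$,
$H_{2^b}=(H_b)'$ and $H_{3\cdot5^e}=\{(y,n):y\in H_{\phi_e(n)}\}$. A set
is $\Sigma_\beta$ if it is c.e.\ in $\emptyset^{(\beta-1)}$, for
$0<\beta<\omega$, or c.e.\ in $H_b$ with $|b|=\beta$, for infinite
$\beta$. Complements of such sets are $\Pi_\beta$, and $\Pi_0$ means
computable. We use effective transfinite recursion and the usual uniform
closure properties \cite{ak,sacks}. In particular, for $\beta>0$ the
$\Pi_{\beta+1}$ predicates are those of the form $\forall n\,R$ with $R$
in $\Sigma_\beta$, and an effective union of sets of levels below a limit
$\lambda$ is $\Sigma_\lambda$. Note that $2(\lambda+k)=\lambda+2k$.
Indices can be padded, so many-one reductions suffice for completeness.

\subsection{The Kechris--Woodin rank}

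Fix $f\in C[0,1]$ and $\eps>0$. The \emph{slope} of $f$ over $[p,q]$ is
$(f(q)-f(p))/(q-p)$. A \emph{pair} consists of two nondegenerate closed
subintervals of $[0,1]$ with rational endpoints, and its \emph{overlap}
is their intersection. A pair is \emph{$\eps$-bad} if the two slopes of
$f$ differ by more than $\eps$.

\begin{definition}
Let $P^0_\eps=[0,1]$, and take intersections at limits. Let
$P^{\beta+1}_\eps$ be the set of $x$ such that every neighborhood of $x$
contains an $\eps$-bad pair whose overlap meets $P^\beta_\eps$. For
differentiable $f$, the rank $|f|_{KW}$ is the least $\alpha$ such that
$P^\alpha_\eps=\emptyset$ for all $\eps>0$.
\end{definition}

The sets $P^\beta_\eps$ are closed, and they decrease as $\beta$ or
$\eps$ increases. The definition in \cite{kw} has ``at least $\eps$''
where we have ``more than $\eps$''. If $\widehat P^\beta_\eps$ denotes
that version, then
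$\widehat P^\beta_{2\eps}\subseteq P^\beta_\eps\subseteq\widehat P^\beta_\eps$
by induction on $\beta$, so the rank is the same. The following facts are
essentially in \cite{kw}.

\begin{lem}\label{calculus}
Let $f\in C[0,1]$.
\begin{enumerate}
\item If $f$ is differentiable and $f'$ is continuous at $x$, then
$x\notin P^1_\eps$.
\item If $f$ is differentiable at $x\in P^{\beta+1}_\eps$, then $x$ is a
limit point of $P^\beta_\eps$.
\item If $P^\alpha_\eps=\emptyset$ for all $\eps$, then $f$ is
differentiable.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the Mean Value Theorem. If (2) failed, there would
be arbitrarily small $\eps$-bad pairs with $x$ in the overlap. But slopes
over small intervals containing $x$ are close to $f'(x)$.

For (3), suppose $f$ is not differentiable at $x$. Since $f$ is
continuous, its slopes over rational intervals containing $x$ do not
converge as the intervals shrink. So for some $\eps$ there are
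arbitrarily small $\eps$-bad pairs with $x$ in the overlap, and by
induction $x\in P^\beta_\eps$ for all $\beta$.
\end{proof}

\section{Rank at most $\alpha$ has a $\Pi_{2\alpha+1}$ definition}
\label{upper}

\begin{prop}\label{upperbound}
For $0<\alpha<\omega_1^{CK}$, the set $D_{\alpha+1}$ is
$\Pi_{2\alpha+1}$, uniformly in a notation for $\alpha$.
\end{prop}

\begin{proof}
We carry along an index $e$ and a rational $\eps>0$ as parameters. For a
closed rational interval $J\subseteq[0,1]$, possibly degenerate or empty,
let $E_\beta(J)$ be the statement $J\cap P^\beta_\eps=\emptyset$. Say
that a pair is \emph{$\delta$-near} $J$ if it lies in
$(c-\delta,c+\delta)$ for some $c\in J$. This is decidable for rational
$\delta$. By compactness of $J$,
\begin{align*}
E_{\beta+1}(J)&\iff \exists\delta>0\ \text{every pair $\delta$-near $J$}\\
&\qquad\qquad\text{is not $\eps$-bad or has an overlap $J'$ with }
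E_\beta(J'),\\
E_\lambda(J)&\iff\exists\beta<\lambda\ E_\beta(J)
\qquad\text{for $\lambda$ a limit.}
\end{align*}
(For the first equivalence, if the right side fails for
$\delta=1/k$ with center $c_k\in J$, then any cluster point of the $c_k$
is in $J\cap P^{\beta+1}_\eps$. The other direction is immediate.)

Now $E_0$ is decidable and ``not $\eps$-bad'' is $\Pi_1$, so $E_1$ is
$\Sigma_2$. By effective transfinite recursion, $E_\beta$ is uniformly
$\Sigma_{2\beta}$ for all $\beta>0$. By Lemma \ref{calculus}(3),
$e\in D_{\alpha+1}$ exactly when $e$ is an index of a function and
$E_\alpha([0,1])$ holds for every rational $\eps>0$. This condition is
$\Pi_{2\alpha+1}$.
\end{proof}

\section{Every $\Pi_{2\alpha+1}$ set reduces to rank at most $\alpha$}
\label{lower}

In Section \ref{functions} we attach a function $f_T$ to each
well-founded tree $T$, and in Section \ref{derivative} we compute its
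rank from a derivative on trees. Section \ref{trees} codes
$\Pi_{2\alpha}$ facts into trees, and Section \ref{last} adds the last
quantifier.

\subsection{Turning trees into functions}\label{functions}

Define intervals $I_\sigma=[x_\sigma,x_\sigma+\ell_\sigma]$ by
$$\ell_\sigma=16^{-w(\sigma)},\qquad x_{\rt}=0,\qquad
x_{\sigma n}=x_\sigma+4^{-n-1}\ell_\sigma .$$
Let $L_\sigma$ and $J_\sigma$ be the closed left and right halves of
$I_\sigma$. For fixed $\sigma$, the intervals $I_{\sigma n}$ are pairwise
disjoint, lie in the interior of $L_\sigma$, and converge to $x_\sigma$.
Hence the $J_\sigma$ are pairwise disjoint, and by induction on
$|\sigma|$,
\begin{equation}\label{sep}
\text{some neighborhood of $I_\sigma$ misses $J_\tau\cup\{x_\tau\}$
for all $\tau\not\supseteq\sigma$.}
\end{equation}
(For $\sigma n$, take a neighborhood inside the interior of $L_\sigma$
which misses the other $I_{\sigma m}$.) In particular the points
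$x_\sigma$ are distinct.

Let $\psi(t)=16t^2(1-t)^2$. For $J=[u,u+\ell]$, let
$\psi_J(y)=\ell\,\psi((y-u)/\ell)$ on $J$ and $\psi_J=0$ elsewhere. Then
$\psi_J$ is continuously differentiable, $0\le\psi_J\le\ell$ and
$|\psi_J'|\le8$, and $\psi_J$ has the value $\ell$ at the midpoint of $J$.

\begin{definition}
For a tree $T$, let
$$f_T=\sum_{\sigma\in T,\ \sigma\ne\rt}\frac{\psi_{J_\sigma}}{\sigma(0)+1}.$$
\end{definition}

The terms of weight greater than $k$ have disjoint supports, so they add
up to at most $16^{-k}$. Thus $f_T$ is continuous, and an index for it
can be found from a decision procedure for $T$.

\begin{prop}\label{smooth}
If $T$ is well-founded, then $f_T$ is differentiable. Moreover $f_T'$ is
continuous except possibly at the points $x_\sigma$ with $\sigma\ne\rt$
and $T_\sigma$ infinite.
\end{prop}

\begin{proof}
We may assume $T\ne\emptyset$. Given $x\in[0,1]$, well-foundedness
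provides a longest $\sigma\in T$ with $x\in I_\sigma$. Let $g$ be the sum
of the terms indexed by proper extensions of $\sigma$. By \eqref{sep},
$f_T-g$ is continuously differentiable near $x$. The function $g$ is
supported on the intervals $I_{\sigma n}$ with $\sigma n\in T$, and none
of these contains $x$. So $g$ vanishes near $x$, unless $x=x_\sigma$ and
$T_\sigma$ is infinite. In that case $g'(x)=0$, because for
$y\in I_{\sigma n}$ we have
$$0\le g(y)\le 16^{-n-1}\ell_\sigma\le (y-x_\sigma)^2/\ell_\sigma .$$

It remains to check that $f_T'$ is continuous at $x_{\rt}=0$. We have
just seen that $f_T'(0)=0$. A point of $(0,1)$ outside the supports of
the terms is a minimum of $f_T$, so $f_T'=0$ there. On $J_\sigma$ with
$\sigma\ne\rt$ we have $|f_T'|\le 8/(\sigma(0)+1)$, and
$J_\sigma\subseteq[4^{-\sigma(0)-1},1]$. Hence $|f_T'|\le8/(n+2)$ on
$[0,4^{-n-1})$ for every $n$.
\end{proof}

\subsection{A derivative on trees which computes the rank}
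\label{derivative}

\begin{definition}
For a tree $T$, let $T^0=T$, let
$T^{\beta+1}=\{\sigma:(T^\beta)_\sigma\text{ is infinite}\}$, and take
intersections at limits.
\end{definition}

The $T^\beta$ form a decreasing sequence of trees. Derivatives of this
kind are standard (compare \cite{kovarik}). For well-founded $T$, the
least $\beta$ with $T^\beta=\emptyset$ is the limsup rank of \cite{W},
although we will not need this.

\begin{lem}\label{basic}
Let $S$ and $T$ be trees.
\begin{enumerate}
\item $(T_\sigma)^\beta=(T^\beta)_\sigma$. In particular,
$\sigma\in T^\beta$ if and only if $(T_\sigma)^\beta\ne\emptyset$.
\item $(S\cup T)^\beta=S^\beta\cup T^\beta$. In particular,
$S\subseteq T$ implies $S^\beta\subseteq T^\beta$.
\item $T^{\beta+1}=\emptyset$ if and only if $T^\beta$ is finite.
\item If some $T^\beta$ is empty, then $T$ is well-founded.
\end{enumerate}
\end{lem}

\begin{proof}
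The identities in (1) and (2) are clear for one step, and they pass to
decreasing intersections. For (3), a tree is empty exactly when it omits
$\rt$. For (4), the nodes of an infinite path are never removed.
\end{proof}

\begin{prop}\label{transfer}
If $T$ is well-founded and $\alpha>0$, then
$$|f_T|_{KW}\le\alpha\iff T^\alpha\subseteq\{\rt\}.$$
\end{prop}

\begin{proof}
For the direction from right to left, we show that for all $\eps>0$ and
$\beta\ge1$,
$$P^\beta_\eps\subseteq\{x_\sigma:\sigma\in T^\beta,\ \sigma\ne\rt\}.$$
The case $\beta=1$ follows from Proposition \ref{smooth} and Lemma
\ref{calculus}(1). The limit case holds because the $x_\sigma$ are
distinct. Suppose the inclusion holds for $\beta$. A point of
$P^{\beta+1}_\eps$ is then some $x_\sigma$ with $\sigma\ne\rt$, and by
Lemma \ref{calculus}(2) it is a limit point of
$\{x_\tau:\tau\in T^\beta\}$. By \eqref{sep}, infinitely many
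$\tau\in T^\beta$ extend $\sigma$, so $\sigma\in T^{\beta+1}$.

For the other direction, fix $n$ and let $\eps=1/(2n+2)$. It suffices to
show that
$$\sigma\in T^\beta\text{ and }\sigma(0)=n\quad\Longrightarrow\quad
P^\beta_\eps\cap L_\sigma\ne\emptyset .$$
This is trivial for $\beta=0$, and at limits it follows by compactness.
Let $\sigma\in T^{\beta+1}$, and let $\tau$ be any of its infinitely many
proper extensions in $T^\beta$. The function $f_T$ vanishes at both ends
of $I_\tau$ and equals $\ell_\tau/(2n+2)$ at $x_\tau+\frac34\ell_\tau$.
So its slopes over $I_\tau$ and $[x_\tau,x_\tau+\frac34\ell_\tau]$ are $0$
and $\frac43\eps$. These two intervals form an $\eps$-bad pair. Its
overlap contains $L_\tau$, and so meets $P^\beta_\eps$ by induction. The
intervals $I_\tau$ lie in $L_\sigma$ and their lengths tend to $0$. Hence
any cluster point of the $x_\tau$ belongs to
$P^{\beta+1}_\eps\cap L_\sigma$.
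\end{proof}

\subsection{Surviving $\alpha$ derivatives is $\Pi_{2\alpha}$-hard}
\label{trees}

We begin with two standard normal forms, one for successor levels and one
for limit levels, and include their proofs. For finite levels the first
goes back to Kreisel, Shoenfield and Wang \cite{ksw}.

\begin{lem}\label{infmany}
If $A$ is $\Pi_{2\alpha+2}$, then there is a $\Pi_{2\alpha}$ set $B$ such
that $m\in A$ if and only if $(m,n)\in B$ for infinitely many $n$.
\end{lem}

\begin{proof}
Suppose $\alpha>0$, and choose $Z$ so that the $\Sigma_{2\alpha}$ sets
are the sets c.e.\ in $Z$. Then $A$ is $\Pi_2$ relative to $Z'$. So there
is a computable $g$ such that $m\in A$ if and only if
$\phi_{g(m)}^{Z'}$ halts on infinitely many inputs. Put $(m,n)\in B$ if
$n$ is the canonical code of an input, a halting computation of
$\phi_{g(m)}^{Z'}$ on that input, and, for each query answered ``yes'',
the exact stage at which it enters $Z'$ in a fixed $Z$-computable
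enumeration. The answers ``yes'' can be checked computably in $Z$, and
the correctness of the answers ``no'' is $\Pi_1$ in $Z$. So $B$ is
$\Pi_{2\alpha}$. Each input in the domain of $\phi_{g(m)}^{Z'}$
contributes exactly one $n$, and other inputs contribute none. For
$\alpha=0$, use the same argument without an oracle.
\end{proof}

A \emph{sentence} is $\top$, $\bot$, or an expression
$\bigwedge_i\theta_i$ or $\bigvee_i\theta_i$, where $(\theta_i)_{i\in\Nat}$
is a computable sequence of previously formed sentences. Sentences are
given by indices. The \emph{height} of $\top$ and $\bot$ is $0$, and the
height of a compound sentence is the least ordinal greater than the
heights of all the $\theta_i$. Finite connectives are padded with $\top$
or $\bot$. Negation is computed by De Morgan's laws and preserves height.

\begin{lem}\label{sentences}
Let $\lambda<\omega_1^{CK}$ be a limit and let $A$ be $\Pi_\lambda$. From
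$m$ one can compute a conjunction, all of whose conjuncts have height
less than $\lambda$, which is true if and only if $m\in A$.
\end{lem}

\begin{proof}
By effective transfinite recursion we express ``$y\in H_b$'' by a
sentence of height at most $2|b|$, and of height less than $|b|$ if $|b|$
is a limit. For $H_1$ use $\bot$. The statement ``$y\in(H_b)'$'' is the
disjunction, over all halting computations of $\phi_y(y)$ with arbitrary
oracle answers, of the finite conjunction saying that these answers agree
with $H_b$. This adds at most $2$ to the bound on the height. If $|b|$ is
a limit, ``$y\in H_b$'' is a statement about a single $H_c$ with
$c<_{\kO}b$, and $2|c|<|b|$.

Now let $|b|=\lambda$. The sentence just described for ``$y\in(H_b)'$''
is a disjunction of finite conjunctions of sentences of height less than
$\lambda$. Its negation therefore has the required form, and $A$ is
many-one reducible to the complement of $(H_b)'$.
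\end{proof}

We come to the main construction.

\begin{definition}
For each sentence $\theta$ define a tree $S(\theta)$ by
$S(\top)=\Nat^{<\Nat}$, $S(\bot)=\emptyset$, and
\begin{align*}
S\Bigl(\bigvee_i\theta_i\Bigr)
 &=\bigoplus_n\bigl(S(\theta_0)\cup\dots\cup S(\theta_n)\bigr),\\
S\Bigl(\bigwedge_i\theta_i\Bigr)
 &=\{\tau:\rho\in S(\theta_i)\text{ whenever }\tau=\sigma\rho
   \text{ and }i<w(\sigma)\}.
\end{align*}
\end{definition}

By induction these sets are closed under initial segments. In both
clauses, the membership of $\tau$ depends on finitely many questions
about strictly shorter sequences, since $w(\rt)=0$. So $S(\theta)$ is
computable, uniformly in $\theta$.

A \emph{Hechler tree} is a nonempty tree $K$ such that for every
$\tau\in K$, we have $\tau n\in K$ for all but finitely many $n$.

\begin{lem}\label{key}
Let $\theta$ be a sentence of height $\beta$.
\begin{enumerate}
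\item If $\theta$ is true, then $S(\theta)$ contains a Hechler tree.
\item If $\theta$ is false, then $S(\theta)^{\beta+1}=\emptyset$. If
$\theta$ is a conjunction with a false conjunct of height $\gamma$, then
already $S(\theta)^{\gamma+2}=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\beta$. The claims are clear for $\top$ and $\bot$.

Suppose $\theta=\bigvee_i\theta_i$. If some $\theta_j$ is true, take a
Hechler tree $K\subseteq S(\theta_j)$. Then
$\{\rt\}\cup\{n\rho:n\ge j,\ \rho\in K\}$ is a Hechler tree in
$S(\theta)$. If every $\theta_i$ is false, then
$S(\theta_i)^\beta=\emptyset$ for all $i$. By Lemma \ref{basic},
$S(\theta)^\beta\subseteq\{\rt\}$, and so $S(\theta)^{\beta+1}=\emptyset$.

Suppose $\theta=\bigwedge_i\theta_i$. If every $\theta_i$ is true, take
Hechler trees $K(i)\subseteq S(\theta_i)$ and let
$$K=\{\tau:\rho\in K(i)\text{ whenever }\tau=\sigma\rho
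\text{ and }i<w(\sigma)\}.$$
This is a nonempty subtree of $S(\theta)$. Let $\tau\in K$. Since $\rt$
is in every $K(i)$, we have $\tau n\in K$ provided that $\rho n\in K(i)$
whenever $\tau=\sigma\rho$ and $i<w(\sigma)$. These are finitely many
conditions, and each excludes finitely many $n$. So $K$ is a Hechler
tree.

Finally, suppose some conjunct $\theta_j$, of height $\gamma$, is false.
If $w(\sigma)>j$, then $S(\theta)_\sigma\subseteq S(\theta_j)$, and hence
$\sigma\notin S(\theta)^{\gamma+1}$ by the induction hypothesis and Lemma
\ref{basic}. Only finitely many $\sigma$ have weight at most $j$. So
$S(\theta)^{\gamma+1}$ is finite and $S(\theta)^{\gamma+2}=\emptyset$.
As $\gamma+2\le\beta+1$, this proves (2).
\end{proof}

\begin{prop}\label{hard}
Let $\alpha<\omega_1^{CK}$ and let $A$ be $\Pi_{2\alpha}$. There are
uniformly computable trees $T(m)$ such that
$$T(m)^\alpha=\begin{cases}\{\rt\}&\text{if }m\in A,\\
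\emptyset&\text{if }m\notin A.\end{cases}$$
\end{prop}

\begin{proof}
If $\alpha=0$, then $A$ is computable, and the display defines $T(m)$.

Suppose $\alpha$ is a limit, so that $2\alpha=\alpha$. Since $\alpha$ is
a recursive ordinal, there is a map $o:\Nat\to\alpha$ taking each value
infinitely often such that the relation $o(n)<o(n')$ is computable. Let
$U$ be the computable tree of all $\tau$ with
$o(\tau(0))>o(\tau(1))>\cdots$. Write $o(\tau)$ for the value of $o$ at
the last entry of $\tau$, with $o(\rt)=\alpha$. For every Hechler tree
$K$ and every $\beta$,
$$(U\cap K)^\beta=\{\tau\in U\cap K:o(\tau)\ge\beta\}.$$
This follows by induction on $\beta$. A node with $o(\tau)>\beta$ has
infinitely many children $\tau n\in U\cap K$ with $o(n)=\beta$, while all
proper extensions in $U$ of a node with $o(\tau)=\beta$ have smaller
values. In particular $(U\cap K)^\alpha=\{\rt\}$, and taking
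$K=\Nat^{<\Nat}$ gives $U^\alpha=\{\rt\}$.

Let $\theta$ be the conjunction which Lemma \ref{sentences} assigns to
$m$, and put $T(m)=U\cap S(\theta)$. If $m\in A$, then by Lemma
\ref{key}(1) we have $U\cap K\subseteq T(m)\subseteq U$ for some Hechler
tree $K$, so $T(m)^\alpha=\{\rt\}$. If $m\notin A$, then $\theta$ has a
false conjunct of some height $\gamma<\alpha$, so
$T(m)^{\gamma+2}=\emptyset$ by Lemma \ref{key}(2). Hence
$T(m)^\alpha=\emptyset$.

It remains to pass from $\alpha$ to $\alpha+1$. Given a
$\Pi_{2\alpha+2}$ set $A$, take $B$ as in Lemma \ref{infmany}, and let
$R(m,n)$ be the trees which the induction hypothesis provides for $B$.
Put $T(m)=\bigoplus_nR(m,n)$. By Lemma \ref{basic}(1), the nonempty
sequences in $T(m)^\alpha$ are exactly the $\langle n\rangle$ with
$(m,n)\in B$. So $T(m)^{\alpha+1}$ is $\{\rt\}$ if there are infinitely
many such $n$, and is empty otherwise.
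\end{proof}

The trees $T(m)$ are well-founded, because $T(m)^{\alpha+1}=\emptyset$.

\subsection{The last quantifier}\label{last}

\begin{thm}\label{main}
If $0<\alpha<\omega_1^{CK}$, then $D_{\alpha+1}$ is
$\Pi_{2\alpha+1}$-complete.
\end{thm}

\begin{proof}
By Proposition \ref{upperbound}, $D_{\alpha+1}$ is $\Pi_{2\alpha+1}$. Let
$C$ be any $\Pi_{2\alpha+1}$ set, and choose a $\Pi_{2\alpha}$ set $A$
with $m\in C\iff\forall n\,[(m,n)\notin A]$. Let $T(m,n)$ be the trees
given for $A$ by Proposition \ref{hard}, and put
$V(m)=\bigoplus_nT(m,n)$. This tree is well-founded, so $f_{V(m)}$ is
differentiable. By Lemma \ref{basic}(1) and Proposition \ref{transfer},
\begin{align*}
m\in C&\iff\forall n\,[T(m,n)^\alpha=\emptyset]\\
&\iff V(m)^\alpha\subseteq\{\rt\}\iff|f_{V(m)}|_{KW}\le\alpha .
\end{align*}
An index for $f_{V(m)}$ is computable from $m$, so $C$ reduces to
$D_{\alpha+1}$.
\end{proof}

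\begin{thm}\label{limit}
If $\lambda<\omega_1^{CK}$ is a limit, then $D_\lambda$ is
$\Sigma_\lambda$-complete.
\end{thm}

\begin{proof}
The set $D_\lambda=\bigcup_{0<\beta<\lambda}D_{\beta+1}$ is
$\Sigma_\lambda$ by Proposition \ref{upperbound}. Given a
$\Sigma_\lambda$ set $C$, let $T(m)$ be the trees which Proposition
\ref{hard} provides for its complement, and let $V(m)=\bigoplus_nT(m)$,
with the same tree in every position. Then $m\in C$ if and only if
$\rt\notin T(m)^\lambda$, that is, if and only if $T(m)^\beta=\emptyset$
for some $\beta$ with $0<\beta<\lambda$. By Lemma \ref{basic}(1) and
Proposition \ref{transfer}, this holds if and only if
$|f_{V(m)}|_{KW}<\lambda$.
\end{proof}

\end{document}
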